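\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PROP}{\mathsf{PROP}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof of the Existence of PROPm Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graphical resource allocation, every item is an edge of a multigraph and has to go to one of the two agents it joins. Li, Sun and Wang recently showed that an orientation that is proportional up to the maximin item (PROPm) always exists and can be found in $O(m\log m)$ time, where $m$ is the number of items. We give a short proof of their theorem. The edges between each two agents are cut once, in a way that is safe whichever of them chooses, and a one-paragraph induction decides who chooses. One rule covers all pairs of agents, so the case analysis, the virtual graph and the charging argument of the original proof are not needed. The same cut also shortens the proof that the price of PROPm is $2$.
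\end{abstract}

\section{Introduction}

When goods are indivisible, it may be impossible to give all agents their proportional shares, and one asks instead that an agent miss her share by at most one item. The strength of this requirement depends on which item may be counted. PROP1 \cite{CFS17} lets the agent pick any item held by someone else. PROPm \cite{BGGS21a} lets her pick only another agent's bundle, and every item of that bundle must make up her shortfall. PROPavg \cite{KM25} and PROPx are more demanding still.

In the graphical model of Christodoulou et al.\ \cite{CFKS23}, an item is an edge between two agents, and an \emph{orientation} gives each edge to one of its ends. An agent's share is then half of her value for the edges at her vertex. Sun, Wang and Li \cite{SWL26} proved that PROP1 can always be met in this model and that PROPx cannot. Li, Sun and Wang \cite{LSW26} located the boundary between the two: PROPavg can fail, but every multigraph has a PROPm orientation. The last statement is their main theorem, and this paper gives a simpler proof of it.

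\subsection{Our Contribution}

\paragraph{Existence of PROPm Orientations.}
The proof in \cite{LSW26} uses four subroutines and four lemmas. For each adjacent pair of agents, it finds a minimal set of edges worth at least half to one fixed endpoint. A four-way test then either settles the pair or postpones it. The postponed pairs are encoded in a weighted virtual graph, which is oriented by a greedy walk. The walk is analyzed by charging lost edges to won edges, and the result is translated back and combined with the settled pairs. A second algorithm in \cite{LSW26} keeps these stages and replaces the walk by a pairing construction. We know of no other proof.

Our proof has two steps, each one paragraph long.
\begin{itemize}
\item \emph{A cut that works for either chooser.} We take a set that is minimal for both endpoints at once, and let the chooser have either this set or its complement (Lemma~\ref{lem:cut}). Nothing remains to be tested or repaired, and no pair is treated differently from another.
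\item \emph{An induction with one favored agent.} We prove in addition that any one agent can be given her full share. With this in the induction hypothesis, a pair can be removed at the cost of two inequalities (Lemma~\ref{lem:choose}). This replaces the charging argument.
\end{itemize}
The proof relies on no outside result, and it gives the same $O(m\log m)$ running time.

\paragraph{The Price of PROPm.}
Since our cut does not depend on who chooses, the two roles can be exchanged on all pairs at once. In Section~\ref{sec:price} we use this to give a short proof of a second result of \cite{LSW26}, that the price of PROPm is $2$. Appendix~\ref{app:mixed} recalls how the existence theorem passes to chores and mixed items. The main proof uses neither of these parts.

\subsection{Related Work}

\paragraph{Minimal Bundles.}
Minimal sets worth at least half of the total are the basis of the undercut procedure of Brams, Kilgour and Klamler \cite{BKK12}; see also Aziz \cite{Aziz15}. The test in \cite{LSW26} can be read as one round of undercutting. Taking a set that is minimal with respect to several agents at once is an idea we borrow from the minimal envied subsets of Chaudhury et al.\ \cite{CKMS21}.

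\paragraph{Fair Orientations in Graphs.}
Cut-and-choose on the edges between two agents is a standard tool for multigraphs \cite{ADKMR24,BP24,CM25}, where one endpoint cuts according to her own valuation. The rule of taking one's best edge and passing the turn to its other end was used by Christodoulou and Mastrakoulis \cite[Theorem~2]{CM25} for maximin shares. Our induction, when unrolled, is the same kind of walk as theirs and as the greedy walk of \cite{LSW26}, in which the guarantee for the starting agent is already implicit. We therefore claim no novelty for the walk. Our contribution is the cut that lets it run directly on all pairs, together with the inductive analysis.

\section{Preliminaries}

Let $G=(N,E)$ be a loopless multigraph with $m$ edges, whose vertices are the agents and whose edges are the items. Write $E_i$ for the edges at $i$ and $E_{ij}$ for those joining $i$ and $j$. Agent $i$ has an additive valuation $v_i\ge 0$ on $E_i$, and her share is $\PROP_i=\frac12 v_i(E_i)$. An \emph{orientation} $\pi$ is a partition of $E$ into sets $\pi_i\subseteq E_i$.

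\begin{definition}[PROPm \cite{LSW26}]\label{def:propm}
An orientation $\pi$ is \emph{PROPm} if every agent $i$ with $\pi_i\ne E_i$ satisfies
\[
v_i(\pi_i)+\max_{j:\,E_{ij}\cap\pi_j\neq\emptyset}\ \min_{e\in E_{ij}\cap\pi_j}v_i(e)\ \ge\ \PROP_i .
\]
\end{definition}

Thus an agent below her share needs a neighbor who holds at least one of their common edges, and each common edge held by that neighbor must cover her shortfall.

We call a nonempty set $L=E_{ij}$ a \emph{link}, with endpoints $i$ and $j$. The \emph{surplus} of an endpoint $i$ on $L$ is
\[
s_i(L)=v_i(\pi_i\cap L)-\tfrac12 v_i(L).
\]
By additivity, the surpluses of $i$ on all her links add up to $v_i(\pi_i)-\PROP_i$.

\section{Existence and Computation of PROPm Orientations}\label{sec:main}

\begin{theorem}[Li, Sun and Wang \cite{LSW26}]\label{thm:main}
Every multigraph with additive nonnegative valuations has a PROPm orientation, and one can be found in $O(m\log m)$ time.
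\end{theorem}

We divide each link $L$ by cut-and-choose. Call $S\subseteq L$ \emph{large} if $v_i(S)\ge\frac12v_i(L)$ for \emph{at least one} endpoint $i$. Since $L$ itself is large, we can fix an inclusion-minimal large set $P_L$. One endpoint will be appointed the \emph{chooser} of $L$. She takes $P_L$ if it is worth at least half of $L$ to her, and otherwise takes $L\setminus P_L$. The other endpoint gets the rest.

Define the \emph{stake} of an endpoint $i$ in $L$ as $g_i(L)=|v_i(P_L)-\frac12v_i(L)|$. The two sides of the cut give her the surpluses $\pm g_i(L)$, so
\begin{equation}\label{eq:stake}
s_i(L)=g_i(L)\ \text{ if $i$ is the chooser},\qquad s_i(L)\ge -g_i(L)\ \text{ in any case}.
\end{equation}
Algorithm~\ref{alg:main} computes the cuts and appoints the choosers.

\begin{algorithm}[ht]
\caption{\textsc{Cut-Choose-Pass}}\label{alg:main}
\begin{algorithmic}[1]
\For{each link $L$}
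  \State Start from $P_L=L$, and for each $e\in L$ in turn, delete $e$ if $P_L\setminus\{e\}$ is large.
\EndFor
\State Let $r$ be any agent.
\While{some link is undivided}
  \State If $r$ has no undivided link, replace $r$ by an agent who has one.
  \State Let $L=E_{rj}$ be an undivided link of $r$ in which her stake is greatest.
  \State Divide $L$ with $r$ as the chooser, and set $r\gets j$.
\EndWhile
\end{algorithmic}
\end{algorithm}

The first lemma says that a loss on one link is covered by any edge lost there.

\begin{lemma}\label{lem:cut}
Let $L=E_{ij}$ be divided with either endpoint as the chooser. If $s_i(L)<0$, then $L\cap\pi_j\ne\emptyset$, and $s_i(L)+v_i(e)>0$ for every $e\in L\cap\pi_j$.
\end{lemma}

\begin{proof}
The set $P_L$ always goes to an endpoint who values it at no less than half of $L$: the chooser takes it only in that case, and if she declines it, then it is large on account of the other endpoint. So $s_i(L)<0$ forces $L\cap\pi_j=P_L$. This set is nonempty, as otherwise $i$ would hold all of $L$. For $e\in P_L$, minimality says that $P_L\setminus\{e\}$ is not large, so it is worth less than half of $L$ to $i$. Its complement $(\pi_i\cap L)\cup\{e\}$ is therefore worth more than half.
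\end{proof}

The second lemma says that nobody need lose more in total than she loses on one link. For a set $\cL$ of links with appointed choosers, let $T_i(\cL)$ be the sum of the surpluses of agent $i$ on her links in $\cL$.

\begin{lemma}\label{lem:choose}
For every set $\cL$ of links and every agent $r$, the choosers can be appointed so that
\begin{enumerate}
\item[(a)] $T_r(\cL)\ge0$, and
\item[(b)] every agent $i$ has $T_i(\cL)\ge0$, or $T_i(\cL)\ge s_i(L)$ for one of her links $L\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\cL|$, the empty set being trivial. If $r$ has no link in $\cL$, then (a) is automatic, so we may replace her by an agent who has one. Make $r$ the chooser of a link $L=E_{rj}\in\cL$ in which her stake is greatest. Apply the induction hypothesis to $\cL'=\cL\setminus\{L\}$, with $j$ in the role of $r$. It gives $T_r(\cL')\ge -g_r(L)$ by (b), \eqref{eq:stake} and the choice of $L$, and it gives $T_j(\cL')\ge0$ by (a). Hence
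\[
T_r(\cL)=g_r(L)+T_r(\cL')\ge0
\qquad\text{and}\qquad
T_j(\cL)=s_j(L)+T_j(\cL')\ge s_j(L).
\]
The link $L$ affects no other agent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:choose} to the set of all links. If agent $i$ is below her share, then (b) gives a link $L=E_{ij}$ with $s_i(L)\le v_i(\pi_i)-\PROP_i<0$. By Lemma~\ref{lem:cut}, the set $E_{ij}\cap\pi_j$ is nonempty, and each of its edges $e$ satisfies $v_i(\pi_i)+v_i(e)>\PROP_i$. So $\pi$ is PROPm.

Algorithm~\ref{alg:main} carries out this construction. Its first loop finds minimal large sets, because supersets of large sets are large: an edge that cannot be deleted at its turn cannot be deleted later. Its second loop is the induction of Lemma~\ref{lem:choose}. Grouping the edges into links and sorting each agent's links by stake take $O(m\log m)$ time. The rest takes $O(m)$ time, if we keep running totals of the values of $P_L$ and scan each list of links once, skipping those already divided.
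\end{proof}

Minimality for both endpoints is the point at which the case analysis of \cite{LSW26} is avoided. For example, let two agents value a link $\{a,b,c\}$ at $(1,1,1)$ and $(1,0,0)$. The set $\{a,b\}$ is minimal for the first agent alone, but if she takes it, the second agent violates PROPm. Our rule never makes this cut, since $\{a\}$ is already large.

\section{The Price of PROPm}\label{sec:price}

The welfare of an orientation is $\SW(\pi)=\sum_i v_i(\pi_i)$. The \emph{price of PROPm} is the supremum, over instances with positive optimal welfare, of the optimal welfare divided by the best welfare of a PROPm orientation. The next proof takes from \cite{LSW26} the pairing of sorted lists, the reversal and the lower-bound example. Our cut lets the pairing act on the links directly.

\begin{theorem}[Li, Sun and Wang \cite{LSW26}]\label{thm:price}
The price of PROPm for goods equals $2$. A PROPm orientation with at least half of the optimal welfare can be found in $O(m\log m)$ time.
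\end{theorem}

\begin{proof}
Each agent lists her links by nonincreasing stake and splits the list into consecutive blocks of two, the last block possibly being a single link. View the blocks as vertices, and each link as an edge between the two blocks that contain it. All degrees are at most $2$, so this graph consists of paths and cycles. Direct each of them consistently. Let $\pi$ be the orientation in which the agent at the tail of each link chooses, and let $\pi'$ be the one in which the agent at the head chooses. Both take $O(m\log m)$ time to compute.

In either orientation, an agent chooses on exactly one link in each of her blocks of size two. By \eqref{eq:stake}, what she loses on a link in any block after the first is at most what she gains on the link where she chooses in the preceding block. The only loss left uncovered is on at most one link of her first block. Thus condition (b) of Lemma~\ref{lem:choose} holds, and the first paragraph of the proof of Theorem~\ref{thm:main} shows that $\pi$ and $\pi'$ are PROPm.

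Each endpoint of a link is its chooser in one of $\pi$ and $\pi'$, so her two surpluses on it have a nonnegative sum. Hence $v_i(\pi_i)+v_i(\pi'_i)\ge v_i(E_i)$ for every $i$. It follows that $\SW(\pi)+\SW(\pi')\ge\sum_i v_i(E_i)$, which is at least the optimal welfare, and we return the better of the two.

For the lower bound, take a star with $2k$ edges, each worth $1$ to the center and $H>1$ to its leaf. PROPm requires the center to get at least $k-1$ edges, so the ratio is at least $2kH/\big((k-1)+(k+1)H\big)$. This tends to $2$ as $k$ and $H$ grow.
\end{proof}

\section{Conclusion}

The existence of PROPm orientations follows from two facts. The edges between two agents can be cut so that either may choose, and the choosers can be appointed so that each agent's total loss is bounded by her loss to a single neighbor. Both arguments use that an item has exactly two possible owners, and we do not know whether they have analogues for hypergraphs.

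\appendix
\section{Chores and Mixed Items}\label{app:mixed}

For completeness, we include the reduction of \cite{LSW26} from mixed items to goods. Let the additive values $u_i(e)$ have arbitrary signs. An edge is a \emph{good} for $i$ if $u_i(e)\ge0$ and a \emph{chore} otherwise. Each neighbor $j$ of $i$ determines two sets: the goods of $i$ in $E_{ij}\cap\pi_j$, and the chores of $i$ in $E_{ij}\cap\pi_i$. An orientation is PROPm if, for every agent $i$ with $u_i(\pi_i)<\frac12u_i(E_i)$, there is a nonempty set among these in which every edge satisfies $u_i(\pi_i)+|u_i(e)|\ge\frac12u_i(E_i)$.

\begin{corollary}[\cite{LSW26}]
Every instance with goods, chores or both has a PROPm orientation, and one can be found in $O(m\log m)$ time.
\end{corollary}

\begin{proof}
Say that $i$ \emph{wins} an edge if she receives it as a good or avoids it as a chore. An edge contributes $\frac12|u_i(e)|$ to $u_i(\pi_i)-\frac12u_i(E_i)$ if $i$ wins it, and $-\frac12|u_i(e)|$ otherwise. If an edge is a good for one endpoint and a chore for the other, give it to the former, so that both win it. Any other edge has exactly one winner, and we are free to decide which. Apply Theorem~\ref{thm:main} to these other edges with the values $|u_i(e)|$, and make the recipient of each edge its winner.

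An agent $i$ who is below her share is below it by at least as much in this goods instance. So for some neighbor $j$, the edges of $E_{ij}$ that $i$ does not win form a nonempty set, and each of them covers her shortfall. This set is the union of the two sets determined by $j$, so one of the two is as required.
\end{proof}

\end{document}
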